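\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\dG}{d_{\mathrm G}}
\newcommand{\eps}{\varepsilon}

\title[Temporal central limit theorem for Sudler products]{Sharp temporal central limit theorem for Sudler products and ergodic sums of rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a Berry--Esseen inequality, with an absolute constant, for ergodic sums of an arbitrary irrational rotation stopped at a uniformly random time. The observable has bounded variation apart from a possible logarithmic singularity. We deduce that Sudler products are asymptotically log-normal if and only if the partial quotients satisfy a Lindeberg condition, which holds for Euler's number. For every quadratic irrational, the rate of convergence in this theorem and in Beck's central limit theorem is $(\log M)^{-1/2}$, and this cannot be improved. These results prove several conjectures of Borda. We also answer a question of Dolgopyat and Fayad on limit laws with a random starting point.
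\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\alpha=[a_0;a_1,a_2,\ldots]$ be irrational, with convergents $p_k/q_k$. The ergodic sums of a function $f$ on $\T=\R/\Z$ are
\[
 S_Nf(x):=\sum_{n=1}^Nf(x+n\alpha),\qquad S_Nf:=S_Nf(0).
\]
Two classical choices of $f$ are $\ell(x):=\log|2\sin\pi x|$ and $\psi(x):=\{x\}-\frac12$. The first gives the \emph{Sudler product}
\[
 P_N(\alpha):=\prod_{n=1}^N|2\sin\pi n\alpha|=\exp(S_N\ell).
\]
By an \emph{observable} we mean a function $f=g+c\ell$, where $c\in\C$ and $g:\T\to\C$ has mean zero and finite total variation $V(g)$. We put $\|f\|:=V(g)+|c|$.

For an integer $M\ge2$, let $N$ be uniformly distributed on $\{0,\ldots,M-1\}$. Define $K=K(M)$ and $A_M$ by
\[
 q_{K-1}<M\le q_K,\qquad A_M:=\max(a_1,\ldots,a_{K+1}).
\]
Let $B_M(f)$ be the standard deviation of $S_Nf$, and let
\[
 W_M(f)^2:=\sum_{0<|m|<M}\frac{|\widehat f(m)|^2}{4\sin^2\pi m\alpha}.
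\]
For a random vector $X$ in $\R^r$ and a standard Gaussian vector $\mathcal G$, put
\[
 \dG(X):=\sup\bigl\{|\Pp(X\in\mathcal C)-\Pp(\mathcal G\in\mathcal C)|:\ \mathcal C\subset\R^r\text{ convex and Borel}\bigr\}.
\]
When $r=1$, this lies between the Kolmogorov distance and twice that distance. Our main result makes no Diophantine assumption and no assumption on the growth of the variance.

\begin{theorem}[Temporal Berry--Esseen inequality]\label{thm:main}
There is an absolute constant $C$ such that, for every irrational $\alpha$, every $M\ge2$ and every real observable $f$,
\begin{equation}\label{eq:sd}
 |B_M(f)-W_M(f)|\le C\|f\|A_M,
\end{equation}
and, if $B_M(f)>0$,
\begin{equation}\label{eq:BE}
 \dG\left(\frac{S_Nf-\E S_Nf}{B_M(f)}\right)\le C\,\frac{\|f\|A_M}{B_M(f)}.
\end{equation}
More generally, let $f_1,\ldots,f_r$ be real observables, and suppose that the covariance matrix $\Sigma$ of $X=(S_Nf_i)_{i\le r}$ has least eigenvalue $B^2>0$. Then, with $C_r$ depending only on $r$,
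\begin{equation}\label{eq:BEr}
 \dG\bigl(\Sigma^{-1/2}(X-\E X)\bigr)\le C_r\,\frac{A_M}{B}\sum_{i=1}^r\|f_i\|.
\end{equation}
\end{theorem}

If $\alpha$ has bounded type and $f$ has bounded variation, then \eqref{eq:BE} gives the rate $O(V(f)/B_M(f))$. The central limit theorem therefore holds as soon as $B_M(f)\to\infty$. Borda \cite{Borda} conjectured this for quadratic irrationals. For Sudler products we obtain an exact criterion, whose sufficiency is also conjectured in \cite{Borda}.

\begin{theorem}[Sudler products]\label{thm:sudler}
For every irrational $\alpha$ and $M\ge2$, we have $W_M(\ell)^2\asymp a_1^2+\cdots+a_K^2$ and
\begin{equation}\label{eq:sudler}
 \dG\left(\frac{\bigl(\log P_N(\alpha)-\frac12\log M,\ \pi(S_N\psi-\E S_N\psi)\bigr)}{W_M(\ell)}\right)
 \ll\frac{A_M}{\sqrt{a_1^2+\cdots+a_K^2}},
\end{equation}
with absolute implied constants. The right-hand side tends to zero if
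\begin{equation}\label{eq:lindeberg}
 a_k^2=o(a_1^2+\cdots+a_k^2)\qquad(k\to\infty).
\end{equation}
Conversely, if $\log P_N(\alpha)$ converges in law to a standard normal as $M\to\infty$, after some centering and scaling depending on $M$, then \eqref{eq:lindeberg} holds.
\end{theorem}

The next statement is the conjecture in \cite[\S2.1]{Borda}. In both corollaries, the normalized variables may be defined arbitrarily for $N\le2$.

\begin{corollary}[Euler's number]\label{cor:e}
As $M\to\infty$,
\[
 \frac{\log P_N(e)}{\frac{\pi}{\sqrt{540}}\bigl(\frac{\log N}{\log\log N}\bigr)^{3/2}}\Longrightarrow\mathcal N(0,1).
\]
\end{corollary}

For a quadratic irrational $\alpha$, there are constants $\sigma(\alpha)>0$ and $E(\alpha)$ such that
\begin{equation}\label{eq:known}
\begin{aligned}
 \E\bigl(\log P_N(\alpha)-\tfrac12\log M\bigr)^2&=\sigma(\alpha)^2\log M+O_\alpha\bigl((\log\log M)^4\bigr),\\
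 \E S_N\psi&=E(\alpha)\log M+O_\alpha(1).
\end{aligned}
\end{equation}
The first formula is due to Borda and the second to Beck; see \cite[\S1]{Borda}. We obtain the rate conjectured there.

\begin{corollary}[Quadratic irrationals]\label{cor:quadratic}
Let $\alpha$ be a quadratic irrational, and put
\[
 Z_N:=\frac{\bigl(\log P_N(\alpha)-\frac12\log N,\ \pi(S_N\psi-E(\alpha)\log N)\bigr)}{\sigma(\alpha)\sqrt{\log N}}.
\]
Then $\dG(Z_N)=O_\alpha((\log M)^{-1/2})$. For neither coordinate of $Z_N$ is the Kolmogorov distance to $\mathcal N(0,1)$ of order $o((\log M)^{-1/2})$.
\end{corollary}

Since Theorem \ref{thm:main} is uniform in $f$, it also applies when the time is fixed and the starting point $x$ is uniform on $\T$. For $0<\beta<1$, let $g_\beta:=\mathbf 1_{[0,\beta)}-\beta$. A \emph{spatial limit} for $\beta$ is a weak limit of the laws of $S_{n_j}g_\beta(x)/c_j$, where $n_j\to\infty$ and $c_j>0$. Dolgopyat and Fayad \cite[\S3.2]{DF} asked whether $\alpha$ has bounded type if and only if, for almost every $\beta$, all spatial limits are atomic or Gaussian. For irrational $\alpha$ the answer is yes.

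\begin{theorem}[Random starting point]\label{thm:spatial}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $A:=\sup_{k\ge1}a_k<\infty$. For every real mean-zero $g$ of bounded variation and every $n$ with $\|S_ng\|_{L^2(\T)}>0$,
\[
 \dG\left(\frac{S_ng(x)}{\|S_ng\|_{L^2(\T)}}\right)\ll\frac{A\,V(g)}{\|S_ng\|_{L^2(\T)}}.
\]
For every $\beta$, each spatial limit is purely atomic or Gaussian.
\item[(ii)] If the partial quotients are unbounded, then for almost every $\beta$ the uniform law on $[-\frac14,\frac14]$ is a spatial limit.
\end{enumerate}
\end{theorem}

\subsection{Related results}
Beck \cite{Beck} proved the central limit theorem for $S_N\psi$ at quadratic irrationals, with error $O((\log M)^{-1/10}\log\log M)$. He also announced a version without a rate under \eqref{eq:lindeberg}; according to \cite{Borda}, no detailed proof had been published.

The closest predecessor of our results is Borda's paper \cite{Borda}. For the special numbers $\alpha=[0;a,a,\ldots]$, he proved the limit law of Corollary \ref{cor:quadratic} with error $O((\log M)^{-1/6}(\log\log M)^2)$. For the same $\alpha$ and $f$ of bounded variation, he proved \eqref{eq:BE} with an additional factor $(\log M)^{1/3}(\log\log M)^2$. He also estimated means and variances for polynomially bounded partial quotients. We use those estimates only to identify the constants in the two corollaries.

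Dynamical proofs of Beck-type theorems, by renormalization and Markov chains, appear in \cite{ADDS,DS1}. Bromberg and Ulcigrai \cite{BU} treated rotations of bounded type and intervals whose length is badly approximable with respect to $\alpha$. Dolgopyat and Sarig \cite{DS3} recently obtained a local limit theorem for such rotations and the interval $[0,\frac12)$. For almost every $\alpha$, temporal limit laws fail for piecewise smooth functions \cite{DS2,FH}.

With a random starting point, Huveneers \cite{Huveneers} found Gaussian limits along special sequences of times. For bounded type, Conze and Le Borgne \cite{CL} proved the rate $(\log n)^{-1/12+\eps}$ on a set of times of density one, under a condition on the Fourier coefficients. They also gave an example of unbounded type with non-Gaussian limits.

Several of our tools come from earlier work. The splitting of Sudler products along Ostrowski digits is used in \cite{Lubinsky,GKN,AB}. The martingale--coboundary method is due to Gordin \cite{Gordin}, and its sequential form to Conze and Raugi \cite{CR}. For mixed-radix odometers, Avdeeva and Cellarosi \cite{AC} decompose the discrepancy by digits, extract a reverse martingale under Haar measure, and pass to a uniform time. They also show that one dominant radix can destroy the Gaussian limit. We use the same steps for Ostrowski towers.

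Dolgopyat and Hafouta \cite{DH} combined martingales with complex transfer operators to obtain optimal rates for sequences of expanding maps, without assumptions on variance growth. Section \ref{sec:laplace} proves an estimate of that kind. We give a direct proof because we need constants that are uniform in the partial quotients, and our initial distribution is atomic.

\subsection{Structure of the paper}
Section \ref{sec:digits} writes an ergodic sum as a sum of digit contributions and shows that these are bounded even for $\ell$. Section \ref{sec:mart} constructs the martingale under Lebesgue measure and computes means and variances. Section \ref{sec:laplace} bounds its Laplace transform on a complex disc. Section \ref{sec:transfer} passes to uniform times and proves the Gaussian statements. Section \ref{sec:large} proves the two converse statements, and Section \ref{sec:future} lists open questions. Implied constants are absolute unless indicated otherwise.

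\section{Ostrowski decomposition}\label{sec:digits}

We may assume $0<\alpha<\frac12$, so that $q_0<q_1<\cdots$. Indeed, replacing $\alpha$ by $-\alpha$ and $f(x)$ by $f(-x)$ preserves $S_Nf$. It exchanges the partial quotients $(1,a_2,a_3,\ldots)$ and $(a_2+1,a_3,\ldots)$, which affects our bounds only by constant factors.

Put $\theta_k=q_k\alpha-p_k$, $\delta_k=|\theta_k|$ and $\gamma_k=\delta_k/\delta_{k-1}$, with $q_{-1}=0$ and $\theta_{-1}=-1$. The $\theta_k$ alternate in sign, and
\begin{equation}\label{eq:cf}
 \gamma_k^{-1}=a_{k+1}+\gamma_{k+1},\qquad \gamma_k\gamma_{k+1}\le\tfrac12,\qquad
 \tfrac12\le q_k\delta_{k-1}\le1,\qquad q_{k+2}\ge2q_k .
\end{equation}
Let $\rho=2^{-1/2}$, $L_0=\log2$ and $L_k=\log(2\max_{1\le j\le k}a_j)$. Then $\log(1/\gamma_k)\le L_{k+1}$. We write $\langle x\rangle$ for the distance from $x$ to $\Z$. We shall use the Denjoy--Koksma inequality
\[
 \Bigl|S_{q_k}G(x)-q_k\int_\T G\Bigr|\le V(G)\qquad(x\in\T).
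\]

We recall the standard two-tower description of a rotation. Let $I_k^+$ be the image in $\T$ of the interval with endpoints $-\theta_k$ and $-\theta_k-\theta_{k-1}$. For $k\ge1$, let $I_k^-$ be the image of the interval with endpoints $-\theta_k-\theta_{k-1}$ and $-\theta_{k-1}$, and let $I_0^-=\varnothing$. All intervals are closed on the left and open on the right. The point $0$ is interior to $I_k^+$.

The first return time $r_k$ to $I_k:=I_k^+\cup I_k^-$ equals $q_k$ on $I_k^+$ and $q_{k-1}$ on $I_k^-$. The intervals
\[
 I_k^++n\alpha\quad(0\le n<q_k),\qquad I_k^-+n\alpha\quad(0\le n<q_{k-1})
\]
partition $\T$. We call them the \emph{floors} of level $k$. The \emph{columns} of level $k$ are the sets $\{y+n\alpha:0\le n<r_k(y)\}$ with $y\in I_k$.

From $\delta_{k-1}=a_{k+1}\delta_k+\delta_{k+1}$ we get
\[
 I_{k+1}^-\subset I_k^+,\qquad I_{k+1}^++j\theta_k\subset I_k^+\quad(0\le j<a_{k+1}),
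\]
and $I_{k+1}^++a_{k+1}\theta_k=I_k^-$ for $k\ge1$. Thus a column over $I_{k+1}^-$ is a single column of level $k$. A column over $I_{k+1}^+$ consists of $a_{k+1}$ columns of height $q_k$, followed, if $k\ge1$, by one of height $q_{k-1}$.

Let $E_kG(x)$ be the average of $G$ over the column of level $k$ through $x$. This is an everywhere defined version of conditional expectation, for Lebesgue measure, onto the $\sigma$-algebra $\cF_k$ of Borel unions of such columns. We have $\cF_{k+1}\subset\cF_k$. Define
\[
 [G]_k:=\sup|G|+\max\{V(G;J):J\text{ a floor of level }k\}.
\]
This norm is submultiplicative. The floors are nested and there are at most $2q_k$ of level $k$, so
\begin{equation}\label{eq:norm}
 [G]_{k+1}\le[G]_k,\qquad [E_kG]_k\le[G]_k,\qquad V(G)\le4q_k[G]_k .
\end{equation}

\begin{lemma}\label{lem:mixing}
If $G$ is $\cF_k$-measurable and $l\ge k$, then $[E_lG-\int G]_l\ll\rho^{l-k}[G]_k$.
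\end{lemma}

\begin{proof}
The case $l=k$ is trivial. For $l>k$, columns of level $l$ have height $q_l$ or $q_{l-1}$. Denjoy--Koksma therefore gives $|E_lG-\int G|\le V(G)/q_{l-1}$. Since the floors are disjoint, we also have $V(E_lG;I_l^\pm)\le V(G)/q_{l-1}$. Now use \eqref{eq:norm} and $q_k/q_{l-1}\le2\rho^{l-k}$.
\end{proof}

The next lemma replaces Denjoy--Koksma for $\ell$. On $I_k^+$ we use the coordinate $t=|x+\theta_k|/\delta_{k-1}\in[0,1]$, with $x$ taken in the defining real interval. Put $\gamma_0^*=0$ and $\gamma_k^*=\gamma_k$ for $k\ge1$.

\begin{lemma}[One block of the Sudler product]\label{lem:block}
On $I_k^+$ we have
\begin{equation}\label{eq:block}
 S_{q_k}\ell(x)=u_k+\log t+\log(1-t+\gamma_k^*)+w_k(t),
\end{equation}
where $|w_k|+|w_k'|\ll1$ and the constant $u_k$ satisfies $|u_k|\ll1+\gamma_kL_k$. Moreover,
\begin{equation}\label{eq:return}
 \int_{I_k}|S_{r_k(y)}\ell(y)|\,dy\ll\delta_{k-1}L_k .
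\end{equation}
\end{lemma}

\begin{proof}
For $k=0$ the sum is $\ell(t)$, and the claims are clear. Let $k\ge1$. The terms $n=q_k$ and $n=q_{k-1}$ are the values of $\ell$ at points of modulus
\[
 |x+\theta_k|=\delta_{k-1}t,\qquad |x+\theta_{k-1}|=\delta_{k-1}(1-t+\gamma_k).
\]
Both moduli are at most $\delta_0+\delta_1<\frac23$, and $\ell(s)-\log|s|$ has bounded derivative on $[-\frac23,\frac23]$.

The other points $x+n\alpha$ avoid the floors $I_k^+$, $I_k^-$ and $I_k^++\theta_{k-1}$, which cover $(-\delta_{k-1},\delta_{k-1})$. The odd function $\ell'(s)\mathbf 1_{\{\langle s\rangle\ge\delta_{k-1}\}}$ has supremum and variation $O(1/\delta_{k-1})$. By Denjoy--Koksma, the sum of $\ell'$ over these other points is $O(1/\delta_{k-1})$. Since $|dx/dt|=\delta_{k-1}$, this proves \eqref{eq:block}, with $u_k$ chosen so that $w_k(\frac12)=0$.

To bound $u_k$, we use
\[
 \int_{I_k^+}S_{q_k}\ell(y)\,dy+\int_{I_k^-}S_{q_{k-1}}\ell(y)\,dy=\int_\T\ell=0 .
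\]
The interval $I_k^-$ has length $\delta_k$. It is the part of $I_{k-1}^+$ on which the coordinate of level $k-1$ is at most $\gamma_{k-1}\gamma_k\le\frac12$. Inserting \eqref{eq:block} at both levels and dividing by $\delta_{k-1}$ gives
\[
 u_k+\gamma_k\bigl(u_{k-1}+\log(\gamma_{k-1}\gamma_k)\bigr)=O(1).
\]
As $\gamma_k\log(1/\gamma_k)\le1$, it follows that $|u_k|\le\gamma_k(|u_{k-1}|+L_k)+O(1)$. Iteration with $\gamma_j\gamma_{j+1}\le\frac12$ gives $|u_k|\ll L_k$. One more application gives $|u_k|\ll1+\gamma_kL_k$. The same two integrals with absolute values give \eqref{eq:return}.
\end{proof}

Fix an observable $f$. For $x=y+n\alpha$ with $y\in I_k$ and $0\le n<r_k(y)$, define
\[
 H_k(x):=S_nf(y),\qquad \varphi_k:=H_{k+1}-H_k .
\]
These values are finite, since the points in the sum lie outside $I_k$. We have $H_0=0$ and
\[
 S_Nf=H_K(N\alpha)=\sum_{k<K}\varphi_k(N\alpha)\qquad(0\le N<q_K).
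\]

\begin{lemma}[Digit contributions]\label{lem:digit}
The function $\varphi_k$ is $\cF_k$-measurable. For every floor $J$ of level $k+1$,
\[
 \sup|\varphi_k|\ll\|f\|(a_{k+1}+L_{k+2}),\qquad V(\varphi_k;J)\ll\|f\|L_{k+2}.
\]
\end{lemma}

\begin{proof}
Write $a=a_{k+1}$. Let $x=y+n\alpha$ with $y\in I_{k+1}$ and $0\le n<r_{k+1}(y)$, and put $b=\lfloor n/q_k\rfloor$. The column of level $k$ through $x$ has base $y+b\theta_k$. Hence
\[
 \varphi_k(x)=S_{bq_k}f(y)=\sum_{0\le j<b}S_{q_k}f(y+j\theta_k),
\]
which is constant on that column. If $y\in I_{k+1}^-$, then $b=0$. So let $y\in I_{k+1}^+$. Then $b\le a$, and $b\le a-1$ if $k=0$.

For $f=g$, Denjoy--Koksma bounds the sum by $aV(g)$. Its variation in $y$ is at most $V(g)$, because the floors $I_{k+1}^++n\alpha$, $1\le n\le bq_k$, are disjoint.

For $f=\ell$, the point $y+j\theta_k$ has coordinate $t_j=\gamma_k(\gamma_{k+1}+v+j)$, where $v\in[0,1]$ is an affine function of $y$. By \eqref{eq:cf},
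\[
 1-t_j+\gamma_k^*=\gamma_k(i_j-v),
\]
where the $i_j$ are distinct integers in $[2,a+1]$. We sum \eqref{eq:block} over $j$.

The term $\log t_0$ has size and variation $O(L_{k+2})$. The other logarithms have total size $\ll\sum_{i\le a}\log(2a/i)\ll a$ and total variation $\ll\sum_{i\le a}1/i\ll L_{k+1}$. The terms $w_k(t_j)$ have total size $O(a)$ and total variation $O(a\gamma_k)=O(1)$. Finally, $b|u_k|\ll a+L_k$.
\end{proof}

\section{The Lebesgue model and its martingale decomposition}\label{sec:mart}

Fix $K\ge1$, and put
\[
 A:=\max(a_1,\ldots,a_{K+1}),\qquad \Lambda:=\|f\|A .
\]
Lemma \ref{lem:digit} gives $[\varphi_k]_{k+1}\ll\Lambda$ for $k<K$. We first study $H_K$ under Lebesgue measure, whose $L^p$ norms we denote by $\|\cdot\|_p$. Define
\[
 \mu_k:=\int H_k,\qquad h_k:=E_kH_k-\mu_k,\qquad d_k:=\varphi_k-\int\varphi_k+h_k-h_{k+1},
\]
and
\[
 D_k:=\sum_{j<k}d_j,\qquad T_k:=\sum_{j<k}\|d_j\|_2^2 .
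\]

\begin{proposition}\label{prop:mart}
The function $d_k$ is $\cF_k$-measurable, $E_{k+1}d_k=0$, and
\begin{equation}\label{eq:mart}
 H_k=\mu_k+h_k+D_k .
\end{equation}
Moreover, $[h_k]_k\ll\Lambda$ for $k\le K$, and $[d_k]_{k+1}\ll\Lambda$ for $k<K$.
\end{proposition}

\begin{proof}
Measurability is clear. The identity $E_{k+1}(\varphi_k+E_kH_k)=E_{k+1}H_{k+1}$ gives $E_{k+1}d_k=0$, and \eqref{eq:mart} follows by telescoping. Since
\[
 h_k=\sum_{j<k}E_k\Bigl(E_{j+1}\varphi_j-\int\varphi_j\Bigr),
\]
Lemma \ref{lem:mixing} gives $[h_k]_k\ll\sum_{j<k}\rho^{k-j}\Lambda\ll\Lambda$. The bound for $d_k$ follows from \eqref{eq:norm}.
\end{proof}

In particular the $d_k$ are orthogonal, so $\|D_K\|_2^2=T_K$. We now compute this quantity from the Fourier coefficients of $f$.

\begin{proposition}\label{prop:var}
If $q_{K-1}<M\le q_K$, then $\sqrt{T_K}=W_M(f)+O(\Lambda)$.
\end{proposition}

\begin{proof}
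Write $q=q_K$. By \eqref{eq:mart}, $\sqrt{T_K}=\|H_K-\mu_K\|_2+O(\Lambda)$. We evaluate this norm by Parseval's identity.

For $G$ of bounded variation, $\|G(\cdot+s)-G\|_2^2\le2|s|V(G)\sup|G|$. Averaging over $0<s<1/q$ gives
\[
 \sum_{|m|\ge q}|\widehat G(m)|^2\ll q^{-1}V(G)\sup|G| .
\]
For $G=\varphi_k$ this is $O(\Lambda^2q_{k+1}/q)$, by \eqref{eq:norm}. The square roots are geometrically summable over $k<K$. So the frequencies $|m|\ge q$ of $H_K$ have $\ell^2$ norm $O(\Lambda)$.

For the low frequencies, write
\[
 H_K(x)-H_K(x-\alpha)=f(x)-R(x).
\]
The function $R$ vanishes outside $I_K$. If $x\in I_K$ is the first return of $y\in I_K$, then $R(x)=S_{r_K(y)}f(y)$. Denjoy--Koksma and \eqref{eq:return} give $\|R\|_1\ll\Lambda\delta_{K-1}$. Also $\int R=0$, and $I_K\subset[-\delta_{K-1},\delta_{K-1}]$. Hence
\[
 |\widehat R(m)|\le2\pi|m|\delta_{K-1}\|R\|_1\ll\Lambda/q\qquad(|m|<q).
\]
The points $m\alpha$, $0\le m<q_K$, are $\delta_{K-1}$-separated, so
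\begin{equation}\label{eq:separated}
 \sum_{0<|m|<q_K}\frac1{\sin^2\pi m\alpha}\ll q_K^2 .
\end{equation}
Thus in
\[
 \widehat{H_K}(m)=\frac{\widehat f(m)-\widehat R(m)}{1-e^{-2\pi im\alpha}}\qquad(0<|m|<q),
\]
the terms involving $R$ have $\ell^2$ norm $O(\Lambda)$. Finally, for $M\le|m|<q$ we have $|\widehat f(m)|\ll\|f\|/q_{K-1}\ll\Lambda/q$. By \eqref{eq:separated}, these terms also contribute $O(\Lambda)$.
\end{proof}

\begin{lemma}\label{lem:moments}
For $f=\ell$ and $q_{K-1}<M\le q_K$,
\[
 \mu_K=\tfrac12\log M+O(A),\qquad W_M(\ell)^2\asymp a_1^2+\cdots+a_K^2 .
\]
\end{lemma}

\begin{proof}
Write $q=q_K$. Since $\ell$ is even,
\[
 S_N\ell(-\theta_K)=\sum_{n=1}^N\ell((q-n)\alpha)=S_{q-1}\ell-S_{q-1-N}\ell\qquad(0\le N<q).
\]
The average $q^{-1}\sum_{N<q}S_N\ell(y)$ equals $\mu_K+h_K(y)=\mu_K+O(A)$ for $y\in I_K^+$. By continuity, this estimate also holds at the endpoint $y=-\theta_K$. Averaging the displayed identity over $N$ gives $2\mu_K=S_{q-1}\ell+O(A)$.

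At $x=0$ we have $t=\gamma_K$, so \eqref{eq:block} yields
\[
 S_{q-1}\ell=S_q\ell-\ell(\theta_K)=\log\gamma_K-\log\delta_K+O(A)=\log q+O(A).
\]
This proves the first claim, since $\log(q/M)\ll A$.

For the second, recall that $\widehat\ell(m)=-1/(2|m|)$. The term $m=q_k$, $k<K$, contributes $\gg(q_k\delta_k)^{-2}\ge a_{k+1}^2$ to $W_M(\ell)^2$. By \eqref{eq:separated} at level $k+1$, the whole range $q_k\le|m|<q_{k+1}$ contributes $\ll(q_{k+1}/q_k)^2\ll a_{k+1}^2$.
\end{proof}

\section{The Laplace transform in the Lebesgue model}\label{sec:laplace}

Observables may be complex, so we can absorb the Laplace parameter into $f$. The essential point of the next proposition is that its last bound involves the variance $T_K$ and not the number of levels.

\begin{proposition}\label{prop:laplace}
There is an absolute $c_0>0$ with the following property. If $\Lambda\le c_0$, then $\lambda_k:=\int e^{D_k}\ne0$ for $k\le K$. Define $\omega_k$ for $k\le K$ and $\eta_k$ for $k<K$ by
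\[
 E_ke^{D_k}=\lambda_k(1+\omega_k),\qquad \lambda_{k+1}=\lambda_k(1+\eta_k).
\]
Then
\[
 [\omega_k]_k\ll\Lambda,\qquad |\eta_k|\ll\Lambda,\qquad \sum_{k<K}|\eta_k|\ll T_K .
\]
\end{proposition}

\begin{proof}
The implied constants below do not depend on $c_0\le1$. We have $\lambda_0=1$ and $\omega_0=0$. Let $1\le l\le K$, and suppose that $\lambda_k\ne0$ and $[\omega_k]_k\le1$ for all $k<l$. For these $k$ put
\[
 s_k:=E_{k+1}\bigl((e^{d_k}-1)(1+\omega_k)\bigr).
\]
Then $[s_k]_{k+1}\ll\Lambda$. Since $d_k$ is $\cF_k$-measurable,
\[
 E_{k+1}e^{D_{k+1}}=\lambda_k(1+E_{k+1}\omega_k+s_k).
\]
As $\int\omega_k=0$, integration gives $\eta_k=\int s_k=O(\Lambda)$. For small $c_0$ we therefore have $|1+\eta_k|\ge\rho^{1/4}$, and in particular $\lambda_l\ne0$. Subtracting the integral gives
\[
 \lambda_{k+1}\omega_{k+1}=\lambda_k(E_{k+1}\omega_k+s_k-\eta_k).
\]
By iteration,
\begin{equation}\label{eq:duhamel}
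 \omega_l=\sum_{k<l}\frac{\lambda_k}{\lambda_l}E_l(s_k-\eta_k),\qquad
 \Bigl|\frac{\lambda_k}{\lambda_l}\Bigr|\le\rho^{-(l-k)/4}.
\end{equation}
Lemma \ref{lem:mixing} shows that
\begin{equation}\label{eq:source}
 [E_l(s_k-\eta_k)]_l\ll\rho^{l-k}\Lambda .
\end{equation}
Hence $[\omega_l]_l\ll\Lambda$, which is at most $1$ for small $c_0$. This closes the induction and proves the first two bounds.

For the third, put $e_k:=\|s_k\|_1\ge|\eta_k|$. Because $E_{k+1}d_k=0$,
\[
 s_k=E_{k+1}(e^{d_k}-1-d_k)+E_{k+1}\bigl((e^{d_k}-1)\omega_k\bigr).
\]
It follows that
\begin{equation}\label{eq:ek}
 e_k\ll\|d_k\|_2^2+\|d_k\|_2\|\omega_k\|_2\ll\|d_k\|_2^2+\|\omega_k\|_2^2 .
\end{equation}
The function $E_l(s_k-\eta_k)$ has $L^1$ norm at most $2e_k$, and its supremum is bounded by \eqref{eq:source}. Its $L^2$ norm is therefore $O(\rho^{(l-k)/2}\sqrt{\Lambda e_k})$. By \eqref{eq:duhamel},
\[
 \|\omega_l\|_2\ll\sum_{k<l}\rho^{(l-k)/4}\sqrt{\Lambda e_k}.
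\]
Young's convolution inequality gives $\sum_{l\le K}\|\omega_l\|_2^2\ll\Lambda\sum_{k<K}e_k$. Summing \eqref{eq:ek}, we find
\[
 \sum_{k<K}e_k\ll T_K+\Lambda\sum_{k<K}e_k .
\]
For small $c_0$, the last term is absorbed by the left-hand side.
\end{proof}

\section{Transfer to uniform random times}\label{sec:transfer}

A \emph{segment} of level $K$ is a set $\{y+n\alpha:0\le n<M\}$ with $y\in I_K$ and $q_{K-1}\le M\le r_K(y)$. In the next two statements, $\E$ denotes the average over a fixed segment. The setting of Theorem \ref{thm:main} is the case $y=0$.

\begin{lemma}\label{lem:transfer}
There is an absolute $c_1\in(0,c_0]$ such that, if $\Lambda\le c_1$, then
\[
 \E e^{H_K}=e^{\mu_K}\lambda_K(1+\zeta),\qquad |\zeta|\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
A proper initial part of a column of level $k+1$ is a union of full columns of level $k$ and a proper, possibly empty, initial part of another. Columns of level $0$ are points. The segment is therefore a disjoint union of full columns of levels $k\le K$. For $k<K$, those of level $k$ contain fewer than $q_{k+1}$ points in total. Since $M\ge q_{K-1}$, the columns of level $k$ occupy a proportion $O(\rho^{K-k})$ of the segment.

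On a column of level $k$, the function $H_K-H_k=\sum_{k\le j<K}\varphi_j$ is constant. By \eqref{eq:mart} and Proposition \ref{prop:laplace}, the average of $e^{H_K}$ over this column is
\[
 e^{H_K-H_k+\mu_k+h_k}\lambda_k(1+\omega_k)=e^{\mu_K}\lambda_K\exp\bigl(O((K-k+1)\Lambda)\bigr).
\]
The proportions add up to $1$. Hence, for small $c_1$,
\[
 |\zeta|\ll\sum_{j\ge0}\rho^j\bigl(e^{C(j+1)\Lambda}-1\bigr)\ll\Lambda .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:segment}
For every real observable and every segment of level $K$,
\begin{equation}\label{eq:meanvar}
 \E H_K=\mu_K+O(\Lambda),\qquad \E(H_K-\E H_K)^2=T_K+O(\Lambda^2).
\end{equation}
Let $X$ be the vector of the functions $H_K$ associated with real observables $f_1,\ldots,f_r$. Then \eqref{eq:BEr} holds on the segment, with $A$ in place of $A_M$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $r$. Put $\eps=A\sum_i\|f_i\|$. For $z\in\C^r$ with $|z|<c_1/\eps$, apply Lemma \ref{lem:transfer} to $\sum_iz_if_i$. With principal logarithms on the right, we obtain a holomorphic branch
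\begin{equation}\label{eq:log}
 \log\E e^{z\cdot X}=\sum_iz_i\mu_K(f_i)+\sum_{k<K}\log(1+\eta_k(z))+\log(1+\zeta(z)).
\end{equation}
The last term is $O(1)$. By Proposition \ref{prop:laplace}, the middle term is $O(|z|^2\sum_iT_K(f_i))$.

For $r=1$, the middle term is $\log\int e^{zD_K}$. Its first two derivatives at $0$ are $0$ and $T_K$. By Cauchy's estimates, those of the last term are $O(\Lambda)$ and $O(\Lambda^2)$. This proves \eqref{eq:meanvar}.

Replacing the vector $(f_i)$ by $\Sigma^{-1/2}(f_i)$ multiplies $\eps$ by $O(1/B)$. It thus suffices to prove $\dG(X-\E X)\ll\eps$ when $\Sigma$ is the identity and $\eps$ is small. In that case $T_K(f_i)\ll1$, by \eqref{eq:meanvar}. By \eqref{eq:log}, the function $\Psi(z):=\log\E e^{z\cdot(X-\E X)}$ is $O(\eps^{-2})$ for $|z|<c_1/\eps$. Cauchy's estimates give
\[
 |\Psi(z)-\tfrac12z\cdot z|\ll\eps|z|^3\qquad(|z|\le c_1/(2\eps)).
\]

Put $\Delta(w)=e^{\Psi(iw)}-e^{-w\cdot w/2}$. For a small constant $c_2>0$, the last bound implies
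\[
 |\Delta(w)|\ll\eps e^{-|t|^2/8}\qquad(t\in\R^r,\ |t|\le c_2/\eps,\ w\in\C^r,\ |w-t|\le1).
\]
By Cauchy's estimates again, the derivatives of $\Delta$ of order at most $r$ satisfy the same bound at $t$.

Let $\nu$ be the law of $X-\E X$ minus the standard Gaussian law. Its Fourier transform is $\Delta$. Fix a Schwartz probability density $\chi$ that has compactly supported Fourier transform and gives mass at least $\frac34$ to the unit ball. Let $\chi_s(x)=s^{-r}\chi(x/s)$. The smoothing inequality for convex sets \cite[\S\S3 and 11]{BR} states that
\[
 \dG(X-\E X)\le2\|\nu*\chi_s\|_{L^1}+O(s).
\]
Choose $s\asymp\eps$ so that $\widehat{\chi_s}$ is supported in $|t|\le c_2/\eps$. Cauchy--Schwarz and Plancherel's theorem give
\[
 \|\nu*\chi_s\|_{L^1}\ll\|(1+|x|)^r(\nu*\chi_s)\|_{L^2}
 \ll\sum_{|\mathbf j|\le r}\|\partial^{\mathbf j}(\Delta\widehat{\chi_s})\|_{L^2}\ll\eps .\qedhere
\]
\end{proof}

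\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:segment} with $y=0$. It gives \eqref{eq:BEr}, of which \eqref{eq:BE} is the case $r=1$. It also gives $B_M(f)=\sqrt{T_K}+O(\Lambda)$, so \eqref{eq:sd} follows from Proposition \ref{prop:var}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sudler}, direct part]
Write $W=W_M(\ell)$. Its order is given by Lemma \ref{lem:moments}, and we may assume that $A_M/W$ is small. We have $\widehat\ell(m)=-1/(2|m|)$ and $\pi\widehat\psi(m)=i/(2m)$. Therefore
\[
 W_M(\xi_1\ell+\xi_2\pi\psi)=W\qquad\text{for every real unit vector }(\xi_1,\xi_2).
\]
By \eqref{eq:sd}, the vector in \eqref{eq:sudler} has covariance matrix $I+O(A_M/W)$. By \eqref{eq:meanvar} and Lemma \ref{lem:moments}, its mean is $O(A_M/W)$. The Gaussian law with this mean and covariance is within $O(A_M/W)$ of the standard one in total variation. Affine maps preserve convexity, so \eqref{eq:sudler} follows from \eqref{eq:BEr}.

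Under \eqref{eq:lindeberg}, we have $A_M^2=o(\sum_{k\le K+1}a_k^2)$ and $\sum_{k\le K+1}a_k^2\sim\sum_{k\le K}a_k^2$. The bound thus tends to zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:e}]
The expansion $e=[2;1,2,1,1,4,1,1,6,\ldots]$ satisfies \eqref{eq:lindeberg}. By \cite[\S2.1]{Borda},
\[
 \E\log P_N(e)=O(\log M),\qquad \E(\log P_N(e))^2\sim\frac{\pi^2}{540}\Bigl(\frac{\log M}{\log\log M}\Bigr)^3 .
\]
By \eqref{eq:sd}, $W_M(\ell)^2$ is asymptotic to this second moment, and the centering $\frac12\log M$ is negligible. Now apply \eqref{eq:sudler}. Replacing $M$ by $N$ in the normalization multiplies it by a factor that tends to $1$ in probability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quadratic}]
Constants here may depend on $\alpha$. The partial quotients are bounded and $K\asymp\log M$.

\emph{Upper bound.} Let $Z_{N,M}$ be defined like $Z_N$, with $\log M$ in place of $\log N$. From \eqref{eq:known}, \eqref{eq:sd} and $\E\log P_N=\frac12\log M+O(1)$, we get $W_M(\ell)=\sigma(\alpha)\sqrt{\log M}+O(1)$. Hence \eqref{eq:sudler} and \eqref{eq:known} give
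\[
 \dG(Z_{N,M})\ll(\log M)^{-1/2}.
\]
Changing $\log M$ by $O(1)$ in the definition of $Z_{N,M}$ preserves this bound. Subtracting the counts up to $M$ and up to $\lceil M/2\rceil$, we obtain the same bound for $N$ uniform in $[M/2,M)$.

In that range, $|Z_N-Z_{N,M}|\ll(\log M)^{-1/2}$ unless $|Z_{N,M}|>\sqrt{\log M}$. The exceptional event has probability $O((\log M)^{-1/2})$. The inner and outer parallel sets of a convex set at distance $s$ are convex, and their Gaussian measures differ by $O(s)$. So the bound holds for $Z_N$ on $[M/2,M)$. Summing over dyadic ranges proves it on $[0,M)$.

\emph{Optimality.} Let $(f,\kappa)$ be $(\ell,\frac12)$ or $(\psi,E(\alpha))$. In both cases $T_K\asymp K$ for large $K$, by Proposition \ref{prop:var} and Lemma \ref{lem:moments}. Suppose that
\begin{equation}\label{eq:median}
 \Pp(S_Nf\le\kappa\log N)=\tfrac12+o\bigl((\log M)^{-1/2}\bigr).
\end{equation}
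Fix $L\ge1$, and consider the column $\Gamma$ of level $K$ with base $q_{K+1}\alpha\in I_K$. Its points $N\alpha$ satisfy $\log N=\log q_K+O(1)$.

Each column of level $K-L$ in $\Gamma$ corresponds to a time interval of length $\gg_Lq_K$. Subtract the counts \eqref{eq:median} at the two ends of this interval. The proportion of its times with $S_Nf\le\kappa\log N$ is then $\frac12+o(K^{-1/2})$ as $K\to\infty$.

On the same interval, $S_Nf$ is a constant plus $H_{K-L}(N\alpha)$. By Proposition \ref{prop:segment}, its law is within $O(K^{-1/2})$ of the normal law with the same mean and variance, and this variance is $\asymp K$. Its mean is consequently $\kappa\log q_K+O(1)$. These constants are independent of $L$ once $K\ge K_0(L)$.

It follows that
\[
 \sum_{K-L\le k<K}d_k=E_{K-L}H_K-E_KH_K=O(1)\qquad\text{on }\Gamma .
\]
Square and average over $\Gamma$. The cross terms vanish by Proposition \ref{prop:mart}, and $E_K(d_k^2)=\|d_k\|_2^2+O(\rho^{K-k})$ by Lemma \ref{lem:mixing}. We obtain $T_K-T_{K-L}\le C$ for $K\ge K_0(L)$, with $C$ independent of $L$. Thus $\limsup T_K/K\le C/L$ for every $L$. This contradicts $T_K\asymp K$.
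\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spatial}(i)]
Let $G(x)=S_ng(x)$ and $f(x)=g(x+n\alpha)-g(x)$. Then
\[
 \|f\|\le2V(g),\qquad S_Nf=G(N\alpha)-G(0).
\]
The function $G$ is Riemann integrable. By equidistribution, as $M\to\infty$ the law, mean and variance of $G(N\alpha)$ converge to those of $G(x)$. Letting $M\to\infty$ in \eqref{eq:BE} proves the inequality.

Now suppose that $S_{n_j}g_\beta(x)/c_j\Rightarrow Y$. If the norms $\|S_{n_j}g_\beta\|_2$ are unbounded, the inequality and the convergence of types theorem show that $Y$ is Gaussian or constant.

Otherwise the variables $S_{n_j}g_\beta(x)$ are tight, and each takes values in a coset of $\Z$. Along a subsequence they converge in law to a variable $Y_0$ supported on a coset of $\Z$, and $c_j\to c\in[0,\infty]$. If $c>0$, then $Y$ has the law of $Y_0/c$. If $c=0$, the possible values of $S_{n_j}g_\beta(x)/c_j$ are separated by $1/c_j\to\infty$, so $Y$ is constant. In each case $Y$ is purely atomic.
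\end{proof}

\section{Large partial quotients: two non-Gaussian limits}\label{sec:large}

It remains to prove the converse statements. In both, a single digit contributes a bounded, nondegenerate term on the scale of the whole sum.

\begin{proof}[Proof of Theorem \ref{thm:sudler}, converse part]
Suppose that \eqref{eq:lindeberg} fails. Then, along some sequence $K\to\infty$, the number $a=a_{K+1}$ satisfies $a^2\gg_\alpha a_1^2+\cdots+a_{K+1}^2$. In particular $a\to\infty$ and $L_{K+1}\ll_\alpha\log a$.

Take $M=aq_K$ and write $N=jq_K+N'$. Then $j$ and $N'$ are independent and uniform on $\{0,\ldots,a-1\}$ and $\{0,\ldots,q_K-1\}$. Since $j\theta_K\in I_K^+$, for $f=\ell$ we have
\[
 \log P_N=S_{jq_K}\ell+H_K(j\theta_K+N'\alpha).
\]
The points $j\theta_K+N'\alpha$ and $N'\alpha$ lie in the same floor of level $K$. By Lemma \ref{lem:digit}, the variations of $H_K$ on these floors add up to at most a constant times
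\[
 \sum_{k<K}q_{k+1}L_{k+2}\ll q_KL_{K+1}.
\]
Hence $\E|H_K(j\theta_K+N'\alpha)-S_{N'}\ell|=o(a)$. Up to a term tending to zero in probability,
\[
 \frac{\log P_N-\E S_{N'}\ell}{a}=X+Y,\qquad X:=\frac{S_{jq_K}\ell}{a},\quad Y:=\frac{S_{N'}\ell-\E S_{N'}\ell}{a}.
\]
The variables $X$ and $Y$ are independent. The variance of $Y$ is bounded, by \eqref{eq:sd} and Lemma \ref{lem:moments}.

For large $K$ in our sequence, Lemma \ref{lem:block} gives $u_K=O(1)$. The point $(i-1)\theta_K$ has coordinate $i\gamma_K$, so for $1\le i\le a$,
\[
 S_{iq_K}\ell-S_{(i-1)q_K}\ell=\log\frac ia+\log\frac{a+1-i}{a}+O(1).
\]
Thus $X$ is uniformly bounded. There is also a constant $\eps_0>0$ such that these increments are at most $-1$ for $i\le\eps_0a$. Consequently no subsequential limit of $X$ is constant.

Along a subsequence, $X+Y\Rightarrow X_\infty+Y_\infty$. The two summands are independent, and $X_\infty$ is bounded and nonconstant. If $\log P_N$ satisfied a central limit theorem, this nondegenerate sum would be Gaussian by convergence of types. Cram\'er's decomposition theorem would then make $X_\infty$ Gaussian, which is impossible.
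\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spatial}(ii)]
Choose a sequence of indices $k$, all of the same parity, with $a=a_{k+1}\to\infty$. By Weyl's metric theorem, for almost every $\beta$ the numbers $q_k\beta$ are equidistributed modulo one along this sequence. For such $\beta$, pass to a subsequence with $\{q_k\beta\}\to\frac12$.

Write $p/q=p_k/q_k$ and $g=g_\beta$. Counting the points of a coset of $q^{-1}\Z$ in $[0,\beta)$ gives
\[
 \sum_{n=1}^qg(x+np/q)=g_{\{q\beta\}}(qx).
\]
For $n\le q$ we have $|n\alpha-np/q|\le\delta_k$. The left-hand side thus equals $S_qg(x)$ outside a set of measure at most $4q\delta_k\le4/a$. Both functions are bounded by $2$. Therefore, with $b=\lfloor a/2\rfloor$,
\[
 \frac1aS_{bq}g(x)=\frac1a\sum_{0\le j<b}g_{\{q\beta\}}(qx+jq\theta_k)+O_{L^1}(1/a).
\]

The point $y=qx$ is uniform on $\T$. Moreover $g_{\{q\beta\}}\to g_{1/2}$ in $L^1$, and $aq\theta_k\to\pm1$. The right-hand side therefore converges in law to
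\[
 \int_0^{1/2}g_{1/2}(y\pm s)\,ds .
\]
With the plus sign this integral equals $\frac14-\langle y\rangle$, and with the minus sign it is a translate of that function. Its law is uniform on $[-\frac14,\frac14]$.
\end{proof}

\section{Future work}\label{sec:future}

Two questions are left open here. The first is a local limit theorem for Sudler products, that is, an asymptotic formula for the frequency of $P_N(\alpha)/\sqrt N\in[u,v]$. This requires bounds for the characteristic function outside the disc treated in Section \ref{sec:laplace}.

The second concerns translations of $\T^d$ by badly approximable vectors. Logarithmic singularities are again natural observables there, but a proof would need substitutes for the two towers and for Lemma \ref{lem:block}.

\end{document}
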